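\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\def\E{\mathcal{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{A SHORT PROOF OF THE CONVERGENCE OF A GREEDY ALGORITHM FOR CONVEX NONLINEAR PROBLEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canc\`es, Ehrlacher and Leli\`evre showed that the greedy tensor product algorithm converges strongly to the minimizer of any strongly convex energy whose gradient is Lipschitz on bounded sets. We give a short proof of their theorem, under the same assumptions. It consists in comparing the greedy step with a list of trial steps, most of which undo a small fraction of an earlier step, and in adding up the comparisons. The same inequality gives the exponential rate of convergence in finite dimension.
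\end{abstract}

\section{Introduction}

Many problems in uncertainty quantification and molecular dynamics amount to minimizing a convex energy $\E$ over a Hilbert space $V$ of functions of many variables. When a full discretization of $V$ is too expensive, the minimizer $u$ can be approximated by a sum of tensor products
$$
u_n(t,x)=\sum_{k=1}^n r_k(t)s_k(x),
$$
in which each new term lowers the energy as much as possible and is never modified afterwards. This greedy algorithm is also known as the progressive Proper Generalized Decomposition.

For quadratic energies, its convergence goes back to Jones~\cite{Jones}; see Le~Bris, Leli\`evre and Maday~\cite{LLM} for the case of tensor products. The nonlinear case is the main theorem of Canc\`es, Ehrlacher and Leli\`evre~\cite{CEL}, which Falc\'o and Nouy~\cite{FN} extended to Banach spaces. The proof in~\cite{CEL} bounds the action of $\E'(u_n)$ on tensor products by the size of the next term, deduces that $\E'(u_n)$ tends weakly to zero, and then extracts a subsequence along which $\langle\E'(u_n),u_n\rangle$ tends to zero. More recently, Berasategui, Bern\'a and Falc\'o~\cite{BBF} obtained rates by a direct argument, under a norming condition which tensor products need not satisfy (see Remark~\ref{rem:norming}).

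Closely related results were proved earlier in the theory of boosting, under assumptions on the second derivatives of the energy. Zhang and Yu~\cite{ZY} compare $u_n$ with a fixed finite combination $v$ of admissible directions, and solve a recursive inequality for $\E(u_n)-\E(v)$; see also Temlyakov~\cite[Section~3]{Tem}. Bickel, Ritov and Zakai~\cite{BRZ} show that, if this difference stayed above a positive constant, the energy would drop by at least a multiple of $1/n$ at step $n$; see also~\cite{BT}. Theirs is the simplest earlier argument we know of, and the closest to ours. We borrow from these works the comparison with a fixed $v$ and the use of the harmonic series.

The proofs in~\cite{CEL,ZY,BRZ} all have to control two quantities: the steepest slope of $\E$ at $u_n$ along the admissible directions, and the sum of the lengths of the previous steps. Our proof uses neither. Its content is the following:
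\begin{itemize}
\item we write $v-u_n$ as a sum of tensor products $y_j$, compare the greedy step with each $\varepsilon y_j$ for one fixed $\varepsilon>0$, and add up (Proposition~\ref{prop:sum});
\item taking for the $y_j$ the terms of $v$ and the opposites of the terms of $u_n$, we read off the convergence theorem;
\item taking for the $y_j$ the components of $u-u_n$ in a basis, we read off the exponential rate in finite dimension.
\end{itemize}
Adding descent inequalities over the components of a vector is a familiar device for subspace correction and block coordinate methods~\cite{TX,Nes}, where the splitting of the space is given in advance. Our observation is that the splitting produced by the algorithm itself can be used in the same way. The two theorems are those of~\cite{CEL}, and only the simplification of their proofs is claimed here.

Section~2 contains the assumptions and the statement of the theorem, which is proved in Section~3 without appeal to any of the works above. Section~4 deals with the finite-dimensional case.

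\section{Setting of the problem and the convergence result}

Let $V_t$, $V_x$ and $V$ be Hilbert spaces of real-valued functions on $\mathcal{T}$, $\mathcal{X}$ and $\mathcal{T}\times\mathcal{X}$ respectively, where $\mathcal{T}\subset\R^p$ and $\mathcal{X}\subset\R^d$ are open. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $V$, and set
$$
(r\otimes s)(t,x)=r(t)s(x),\qquad \Sigma=\{r\otimes s \;|\; (r,s)\in V_t\times V_x\}.
$$
Note that $\lambda y\in\Sigma$ whenever $\lambda\in\R$ and $y\in\Sigma$. Let $\E:V\to\R$ be differentiable, with gradient $\E'$. The assumptions are those of~\cite{CEL}:
\begin{description}
\item[$(A1)$] $\Span(\Sigma)$ is a dense subspace of $V$;
\item[$(A2)$] every sequence in $\Sigma$ which is bounded in $V$ has a subsequence with a weak limit in $\Sigma$;
\item[$(A3)$] there is $\alpha>0$ such that, for all $v,w\in V$,
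$$
\E(v)\geq\E(w)+\langle\E'(w),v-w\rangle+\frac{\alpha}{2}\|v-w\|^2;
$$
\item[$(A4)$] for every bounded set $K\subset V$, there is $L_K\geq0$ such that, for all $v,w\in K$,
$$
\|\E'(v)-\E'(w)\|\leq L_K\|v-w\|.
$$
\end{description}
Being strongly convex and continuous, $\E$ has a unique minimizer $u$ on $V$. Since $\E'(u)=0$, assumption $(A3)$ gives
\begin{equation}\label{eq:growth}
\forall v\in V,\qquad \frac{\alpha}{2}\|v-u\|^2\leq\E(v)-\E(u).
\end{equation}

The algorithm starts from $u_0=0$ and, for $n\in\N^*$, sets
\begin{equation}\label{eq:algo}
z_n=r_n\otimes s_n\in\argmin_{y\in\Sigma}\E(u_{n-1}+y),\qquad u_n=u_{n-1}+z_n.
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{CEL}}]\label{thm:main}
Assume $(A1)$--$(A4)$. Then the minimum in \eqref{eq:algo} is attained at each step and, for any choice of the minimizers, $\|u_n-u\|\to0$ as $n\to\infty$.
\end{thm}

\begin{rem}
Apart from $(A1)$ and $(A2)$, the proof only uses the stability of $\Sigma$ under multiplication by real numbers. It therefore applies unchanged to products of more than two factors.
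\end{rem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Existence of the iterates}

This step is the usual direct method.

\begin{prop}\label{prop:exist}
For every $w\in V$, the function $y\mapsto\E(w+y)$ has a minimizer on $\Sigma$.
\end{prop}

\begin{proof}
A minimizing sequence $(y_k)$ is bounded by \eqref{eq:growth}. By $(A2)$, we may assume that it converges weakly to some $y\in\Sigma$. By $(A3)$,
$$
\E(w+y_k)\geq\E(w+y)+\langle\E'(w+y),y_k-y\rangle.
$$
The last term tends to zero, so $y$ is a minimizer.
\end{proof}

\subsection{Convergence of the iterates}

Let $\delta_n=\E(u_{n-1})-\E(u_n)$ be the drop in energy at step $n$. We first recall the standard a priori bounds, with the same proof as in~\cite{CEL}.

\begin{lem}\label{lem:bounds}
The sequence $(\E(u_n))$ is non-increasing, the sequence $(u_n)$ is bounded, and the series $\sum\delta_n$ and $\sum\|z_n\|^2$ converge.
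\end{lem}

\begin{proof}
The function $\R\ni\lambda\mapsto\E(u_{n-1}+\lambda z_n)$ is minimal at $\lambda=1$, so $\langle\E'(u_n),z_n\rangle=0$, and $(A3)$ gives $\delta_n\geq\frac{\alpha}{2}\|z_n\|^2\geq0$. Moreover, $\delta_1+\dots+\delta_n=\E(0)-\E(u_n)\leq\E(0)-\E(u)$, so both series converge. As $\E(u_n)\leq\E(0)$, the sequence $(u_n)$ is bounded by \eqref{eq:growth}.
\end{proof}

The proof rests on the next inequality.

\begin{prop}\label{prop:sum}
Let $S\geq0$, and let $L$ be a Lipschitz constant of $\E'$ on the closed ball of center $0$ and radius $\sup_k\|u_k\|+\sqrt{S}$. Let $n\in\N$ and $v\in V$, and suppose that $v-u_n=y_1+\dots+y_N$ with $y_j\in\Sigma$ and $\sum_j\|y_j\|^2\leq S$. Then, for all $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:sum}
N\delta_{n+1}\geq\varepsilon\big(\E(u_n)-\E(v)\big)-L\varepsilon^2\sum_{j=1}^N\|y_j\|^2.
\end{equation}
\end{prop}

\begin{proof}
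Each $\varepsilon y_j$ is a competitor of $z_{n+1}$ in \eqref{eq:algo}, and both $u_n$ and $u_n+\varepsilon y_j$ lie in the ball. By minimality, convexity and the Lipschitz bound, in this order,
\begin{align*}
-\delta_{n+1}\leq\E(u_n+\varepsilon y_j)-\E(u_n)
&\leq\varepsilon\langle\E'(u_n+\varepsilon y_j),y_j\rangle\\
&\leq\varepsilon\langle\E'(u_n),y_j\rangle+L\varepsilon^2\|y_j\|^2.
\end{align*}
Sum over $j$, and use the convexity inequality $\langle\E'(u_n),v-u_n\rangle\leq\E(v)-\E(u_n)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $E=\lim_n\E(u_n)=\inf_n\E(u_n)$. Fix $v\in\Span(\Sigma)$ and write $v=w_1+\dots+w_m$ with $m\geq1$ and $w_i\in\Sigma$. For every $n$,
$$
v-u_n=w_1+\dots+w_m+(-z_1)+\dots+(-z_n)
$$
is a sum of $m+n$ elements of $\Sigma$. Their squared norms add up to at most
$$
S=\sum_{i=1}^m\|w_i\|^2+\sum_{k=1}^\infty\|z_k\|^2,
$$
which is finite by Lemma~\ref{lem:bounds}. Hence, for fixed $\varepsilon\in(0,1]$, inequality \eqref{eq:sum} gives
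$$
\forall n\in\N,\qquad \delta_{n+1}\geq\frac{\varepsilon\big(E-\E(v)-LS\varepsilon\big)}{m+n}.
$$
The numerator does not depend on $n$. It cannot be positive, since $\sum\delta_n$ converges and the harmonic series does not. Letting $\varepsilon\to0$, we get $E\leq\E(v)$.

By $(A1)$ and the continuity of $\E$, this inequality extends to all $v\in V$. Thus $E=\E(u)$, and $\|u_n-u\|\to0$ by \eqref{eq:growth}.
\end{proof}

\begin{rem}
To see what has been saved, let us transpose the argument of~\cite{BRZ} to the present setting. One introduces
$$
\sigma_n=\sup_{y\in\Sigma,\;\|y\|=1}|\langle\E'(u_n),y\rangle|,\qquad
\ell_n=\inf\Big\{\sum_j\|y_j\|\;\Big|\;v-u_n=\sum_j y_j,\ y_j\in\Sigma\Big\},
$$
and, in addition to Lemma~\ref{lem:bounds}, one proves and combines three estimates:
\begin{itemize}
\item $\E(u_n)-\E(v)\leq\sigma_n\ell_n$, by convexity and duality;
\item $\delta_{n+1}\geq c\,\sigma_n^2$, by optimizing the step along a nearly steepest direction (under $(A4)$, one must also check that this step stays in a fixed bounded set);
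\item $\ell_n^2\leq C(n+1)$, by the Cauchy--Schwarz inequality applied to $\sum_{k\leq n}\|z_k\|$.
\end{itemize}
Proposition~\ref{prop:sum} replaces all three. Because the directions $y_j$ are not normalized, the first-order terms add up exactly to $\varepsilon\langle\E'(u_n),v-u_n\rangle$, and the second-order terms add up to a series already known to converge.
\end{rem}

\section{Rate of convergence in finite dimension}

In finite dimension, the number $N$ of terms in \eqref{eq:sum} can be kept fixed, and the decay becomes geometric.

\begin{thm}[{\cite[Theorem 4.1]{CEL}}]
Assume $(A1)$--$(A4)$, and let $V_t$ and $V_x$ be finite-dimensional. Then there is $\theta\in(0,1)$ such that, for all $n\in\N$,
$$
\frac{\alpha}{2}\|u_n-u\|^2\leq\E(u_n)-\E(u)\leq\theta^n\big(\E(0)-\E(u)\big).
$$
\end{thm}

\begin{proof}
We may assume $V\neq\{0\}$. By $(A1)$, $V$ has a finite basis $b_1,\dots,b_N$ contained in $\Sigma$. By equivalence of norms, there is $c>0$ such that the components $y_j\in\R b_j$ of any $w\in V$ satisfy $\sum_j\|y_j\|^2\leq c\,\frac{\alpha}{2}\|w\|^2$.

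Set $e_n=\E(u_n)-\E(u)$. For $w=u-u_n$, inequality \eqref{eq:growth} gives $\sum_j\|y_j\|^2\leq ce_n\leq ce_0$. Proposition~\ref{prop:sum}, with $v=u$ and $S=ce_0$, then yields
$$
N(e_n-e_{n+1})\geq\varepsilon(1-cL\varepsilon)\,e_n.
$$
Fix $\varepsilon\in(0,1]$ with $cL\varepsilon\leq\frac12$. Then $e_{n+1}\leq\theta e_n$ with $\theta=1-\frac{\varepsilon}{2N}$, which proves the second inequality. The first one is \eqref{eq:growth}.
\end{proof}

\begin{rem}\label{rem:norming}
The rates in~\cite{BBF} rely on the norming condition
$$
\forall g\in V,\qquad \|g\|\leq C\sup_{y\in\Sigma,\;\|y\|=1}|\langle g,y\rangle|.
$$
It holds in finite dimension, but not in the generality of Theorem~\ref{thm:main}. Indeed, let $V$ be the Hilbert tensor product of two infinite-dimensional spaces $V_t$ and $V_x$, with orthonormal sequences $(\phi_i)$ and $(\psi_i)$. For $g=\sum_{i=1}^k\phi_i\otimes\psi_i$, the supremum equals $1$, whereas $\|g\|=\sqrt{k}$.
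\end{rem}

\section{Conclusion}

Once the standard a priori bounds are known, the convergence theorem of~\cite{CEL} follows from adding up the inequalities which say that the greedy step beats each trial step $\varepsilon y_j$. A decomposition of $v-u_n$ into $m+n$ tensor products gives strong convergence, and a decomposition of $u-u_n$ in a fixed basis gives the exponential rate. The argument uses the global minimality in \eqref{eq:algo}; we have not revisited the separate results of~\cite[Section~5]{CEL} on local minimizers.

\end{document}
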